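# Critical perturbation in an analytic deformation of the standard map: Greene's hypothesis to arbitrary accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard map is included in a one-parameter family of analytic maps. At the opposite end of this family the critical perturbation is found asymptotically, and it is proved, without a computer, that $K_{cr}/K_g\to1$. The numerical bound for the pure sine kick is not improved.

Chaotic motion in an area-preserving map of the cylinder stays local as long as some invariant curve encircles the cylinder. The usual model for the loss of the last such curve is

$$\bar y=y+V'(x),\qquad \bar x=x+\bar y. \tag{1}$$

The standard map has $V'=-(K/2\pi)\sin2\pi x$. Let $K_{cr}$ be the supremum of the $K$ for which an invariant curve exists. Let $K_g\le K_{cr}$ be the value at which the curve with rotation number $1/\gamma$, $\gamma=(1+\sqrt5)/2$, is first lost.

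Greene [2] computed $K_g\approx0.971635$ and conjectured that $K_{cr}=K_g$. With computer assistance, MacKay and Percival [3] excluded all curves for $K\ge63/64$, Jungreis [4] excluded them at $K=0.9718$, and Figueras, Haro and Luque [5] found the golden curve at $K=0.9716$. Chirikov [1] obtained $K_{cr}-K_g<2.5\times10^{-4}$ from a long trajectory. There is further numerical evidence, including for other kicks [6,7].

Each such computation leaves a fixed gap. Nor does it explain the hypothesis, since, as stressed in [1], breakup depends on the amplitudes of the resonances as well as on arithmetic.

In the present paper the problem is solved asymptotically for the entire kicks

$$V'(x)=-\frac K{2\pi}\sum_{k\ge1}\frac{e^{-\varepsilon^2(k^2-1)}}{k^3}\sin2\pi kx. \tag{2}$$

The standard map is $\varepsilon=\infty$. Write $\|\cdot\|$ for the distance to the integers, and put

$$T=\log\frac1\varepsilon,\qquad \Sigma_r(X)=\sum_{1\le k<X}\frac1{k^2\|kr\|^2},\qquad K_*=\frac{10\sqrt5\,\log\gamma}{\pi^2T}\approx\frac{1.090}T.$$

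**Theorem.** *Fix $0<\delta<1$. For all sufficiently small $\varepsilon$:*

*(a) If $K\ge(1+\delta)K_*$, there is no invariant curve of any rotation number.*

*(b) If $0\le K\le(1-\delta)K_*$, the golden curve exists.*

*Hence $K_{cr}\sim K_g\sim K_*$. For each fixed irrational $r$ with bounded partial quotients, the curve with rotation number $r$ has in the same sense the threshold $4\pi^2/(3\Sigma_r(1/\varepsilon))$.*

No monotonicity in $K$ is assumed. I know of no earlier proof of such an asymptotic equality. The proof borrows cross-ratio estimates from circle dynamics [9], Herman's $L^2$ estimates for twist maps [8], and the martingale idea of Katznelson and Ornstein [10]. The sum $\Sigma_r$, and its golden asymptotics, are known from discrepancy theory [11].

The useful property of (2) is

$$V''''=\kappa(P-1),\qquad \kappa=2\pi^2e^{\varepsilon^2}K,\qquad P=\frac{\sqrt\pi}\varepsilon\sum_ne^{-\pi^2(x-n)^2/\varepsilon^2}.$$

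Outside $Z=[-z,z]$ mod 1, with $z=\varepsilon T$, we have $P<\varepsilon^{10}$. These tails are too small to affect any estimate below and are omitted. The plan is to show that an effective coupling $\lambda$ starts at $\kappa$ and grows with the scale according to $d(1/\lambda)=-(3/8\pi^4)\,d\Sigma_r$.

Throughout, $o(1)$ refers to $\varepsilon\to0$. *Negligible* means smaller than every power of $1/T$, and $h\ll H$ means $H/h\ge\exp(\log^3T)$. The convergents of $r$ are $p_l/q_l$, and $d_l=|q_lr-p_l|$. Any $q_l$ consecutive points $\theta_i=\theta+ir$ are $2/q_l$-dense and $1/(2q_l)$-separated. Put $F^+=F(\cdot+r)$, $\nabla F=F^+-F$ and $B_jF=\sum_{i<j}F(\theta_i)$. The Denjoy–Koksma inequality reads $|B_{q_l}F-q_l\int F|\le\operatorname{Var}F$.

**The cross-ratio law.** Take four orbits $x^0<x^1<x^2<x^3$ that stay ordered, and interpolate them linearly in time. Let $a,b,c$ be their successive distances, and set

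$$\eta=\log\frac ba,\qquad \eta'=\log\frac cb,\qquad \sigma=\log\frac{ac}{(a+b)(b+c)},$$

$$J=b^2\dot\sigma=\frac{b^2(b\dot c-\dot bc)}{c(b+c)}-\frac{b^2(a\dot b-\dot ab)}{a(a+b)}.$$

Between kicks both Wronskians are constant. Differentiation gives

$$-\dot J=D:=b^2\Big[\Big(1-\frac{a^2}{(a+b)^2}\Big)\dot\eta^2+\Big(1-\frac{c^2}{(b+c)^2}\Big)\dot\eta'^2\Big]\ge\frac{J^2}{2b^2}. \tag{3}$$

A kick adds to $J$ a multiple of a third divided difference:

$$b^3(a+b+c)\,V'[x^0,x^1,x^2,x^3]=\mathcal S-\frac\kappa6b^3(a+b+c),\qquad \mathcal S=\frac\kappa2b^3\int P\psi. \tag{4}$$

Here $\psi$ is the quadratic B-spline with these knots and integral $(a+b+c)/3$. It satisfies $0\le\psi\le1$ and $\psi(x)\le2(x-x^0)/(a+b)$, and symmetrically at $x^3$.

Call $\mathcal S$ the *gain* of a step and $\mathcal D=\frac\kappa6b^3(a+b+c)+\int_0^1D\,dt$ its *loss*. Call $\int dt/b^2$ the *resistance* of a time block.

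Consider three consecutive blocks with total gain $S$, the outer two having resistances $R_\pm$. On the middle block,

$$\max|J|\ \text{ and the total loss are at most }\ 2/R_-+2/R_++S. \tag{5}$$

Indeed, $J$ minus the accumulated gain is a decreasing function $Y$. While $Y$ is positive, (3) gives $d(1/Y)\ge dt/(2b^2)$. So $Y\le2/R_-$ after the first block. Reversing time gives the lower bound.

Suppose the four orbits are fixed translates in $\theta$ of an orbit $u(\theta+ir)$. Evaluate $J$ at the end of the first step. One step has resistance $1/(bb^+)$, so

$$J(\theta)-J(\theta-r)=\mathcal S-\mathcal D,\qquad |J-bb^+\nabla\sigma|\le\mathcal D,\qquad \int\mathcal S=\int\mathcal D. \tag{6}$$

**The arithmetic inequality.** Put $s=12/(\sqrt5\log\gamma)=11.15\ldots$ For every $r\in(0,1)$ and $m<n$,

$$\Sigma_r(q_n)-\Sigma_r(q_m)\ge\frac{\pi^4s}{90}\log\frac{q_{n-1}}{q_{m+1}}-O(1),\qquad\text{while}\qquad \Sigma_{1/\gamma}(X)\sim\frac{\pi^4s}{90}\log X. \tag{7}$$

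For nonreal $\zeta$ let $F(\zeta)=90\pi^{-3}\sum k^{-3}\cot\pi k\zeta-\zeta^3$. Then $F+\zeta^3$ has period 1. Lerch's formula [12], which is the residue theorem for $t^{-3}\cot\pi t\cot\pi\zeta t$, states that $F+F^*=-5\zeta$, where $F^*(\zeta)=\zeta^2F(1/\zeta)$.

For quadratic $Q$ put $[F,Q]=F''Q-F'Q'+FQ''$. This bracket is constant if $F$ is quadratic, and $[F^*,Q^*](\zeta)=[F,Q](1/\zeta)$.

Write $q_{j+1}=m_jq_j+q_{j-1}$, $\vartheta_j=q_jd_j$ and $\beta_j=q_jd_{j-1}-q_{j-1}d_j$. Then

$$4\vartheta_{j-1}\vartheta_j=1-\beta_j^2,\qquad \beta_j+\beta_{j+1}=2m_j\vartheta_j. \tag{8}$$

Set $Q_j=(q_j+q_{j-1}\zeta)(d_{j-1}\zeta-d_j)$, $\zeta_0=r+iq_n^{-2}$, $\zeta_{j+1}=1/\zeta_j-m_j$ and $X_j=[F,Q_j](\zeta_j)$. Since $Q_j^*(\zeta+m_j)=-Q_{j+1}(\zeta)$, the two functional equations give

$$X_j-X_{j+1}=5\beta_j+6\int_0^{m_j}Q_j^*=5\beta_j+\frac{3\beta_j-\beta_j^3+3\beta_{j+1}-\beta_{j+1}^3}{4\vartheta_j^2}. \tag{9}$$

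We have $X_n=O(1)$, because $|\zeta_n|\asymp|\operatorname{Im}\zeta_n|\asymp1$. Also $\operatorname{Re}X_0=90\pi^{-4}\Sigma_r(q_n)+O(1)$. Indeed, the terms with $k<q_n$ have errors $O(k^{-2}+q_n^{-4}\|kr\|^{-4})$, and the others are $O(k^{-2}(\|kr\|^2+k^2q_n^{-4})^{-1})$. Both sum to $O(1)$ by separation.

Sum (9), collect the terms in each $\beta_j$, and use $\vartheta_{j-1}^{-2}+\vartheta_j^{-2}\ge8/(1-\beta_j^2)$. Each $\beta=\beta_j$ with $m<j<n$ contributes at least

$$7\beta+\frac{4\beta}{1-\beta^2}\ \ge\ s\operatorname{artanh}\beta+s'\big(2\beta-\sqrt{1-\beta^2}\big),\qquad s'=\frac{29}5-\frac s2>0.$$

To check this inequality, let $\phi$ be the difference of its sides. Then $\phi(0)>0$, and $\phi$ has a double zero at $1/\sqrt5$. The function

$$(1-\beta^2)^2\phi''=\beta\Big[\frac{8(3+\beta^2)}{1-\beta^2}-2s\Big]-s'\sqrt{1-\beta^2}$$

increases and is positive at that zero. So $\phi$ is first concave and then convex, and $\phi\ge0$.

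By (8), the terms with $s'$ sum to at least $-O(1)$. The terms $\operatorname{artanh}\beta_j=\frac12\log\frac{q_jd_{j-1}}{q_{j-1}d_j}$ telescope. For the golden number $\beta_j,\vartheta_j\to1/\sqrt5$. This proves (7).

**Destruction of the curves.** Suppose that $\kappa\gtrsim1/T$ and that an invariant curve exists, with rotation number $r\in[0,1)$. By Birkhoff's theorem it is a graph. It therefore defines a lifted circle homeomorphism $g$ with $g+g^{-1}=2x+V'$. This equation forces $\kappa\lesssim1$ and makes $g$ uniformly bi-Lipschitz.

The map $-g^{-1}(-x)$ solves the same equation, and so does its maximum with $g$. The two graphs have equal mean height, so they share an orbit, and the maximum still has rotation number $r$. We may thus assume $g^{-1}(x)=-g(-x)$.

The quantile function $u$ of a symmetric invariant measure is nondecreasing, is odd except at its jumps, and satisfies $g\circ u=u^+$. Put

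$$w_h=\frac{u(\cdot+h)-u}h,\qquad \tau_h=\int w_h^{-2}\ge1.$$

From Step 2 on, all scales $h,H$ are powers of 2.

*Step 1: rough bounds.* Cut the $x$-circle at the points $g^i(\pm z)$, $|i|\le2N$. Apply (5) to a quadruple filling a piece $I$, with $a,c\to0$. Let the iterates of $I$ with $|i|\le 2N$ have total length $L$ and overlap at most $m$ times. Then

$$\kappa\sum_{|i|\le N}|g^iI|^4\lesssim\frac1{R_-}+\frac1{R_+}+\kappa mz^3,\qquad R_\pm\gtrsim\frac{N^3}{L^2}. \tag{10}$$

Let $q=q_l\le\varepsilon^{-1}T^{-10}$. We claim that $r\ne p_l/q_l$ and

$$q_{l+1}\le T^5q_l. \tag{11}$$

Otherwise each of the two intervals $I_\pm$ joining $\pm z$ to $g^q(\pm z)-p_l$ has $T^5q$ disjoint iterates. For $N\approx T^5q$ they split into $O(1)$ pieces with $L,m\lesssim1$. By (10) and Hölder's inequality, their iterates with $|i|\le3Tq$ have total length $o(1)$.

Now take $N\approx Tq$, so that $m\lesssim T$. All but $O(q)$ pieces lie in the $g^iI_\pm$, $|i|\le2N$. Hence $\sum_{|i|\le N}|g^iI|$, summed over the remaining pieces, is at least $N$. But (10), Hölder's inequality and $\sum L\lesssim N$ bound it by $O(T^{1/4}\sqrt{qN})=o(N)$. This proves (11).

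For $N=q$, some piece has $\sum_{|i|\le q}|g^iI|\gtrsim1$, and so $\min R_\pm\lesssim Tq^3$. Divide the $\theta$-circle into arcs of length $h\ge10/q$. The interval spanned by $u$ over each arc contains one of any $q$ consecutive iterates of $I$. So the inverse squared lengths of these intervals sum to $O(Tq^3)$. With (11), this gives $\tau_h\le T^C$ for $h\ge\varepsilon T^{20}$.

Next let $I=[-2\ell,2\ell]$ be disjoint from its iterates with $0<|i|\le2N$. Let $R$ be the least resistance of its orbit over the four blocks of length $N$. We claim that

$$\kappa\ell^3\lesssim1/R+\kappa z^3. \tag{12}$$

We may assume that $\ell/z$ is large. Follow the six orbits through $\pm z,\pm\ell,\pm2\ell$. By (4) and (5), the quadruple $(-z,z,\ell,2\ell)$ and its mirror image have loss $O(U)$ on $[-N,N]$, where $U=1/R+\kappa z\ell^2$.

Run forward until the logarithm of the ratio of two adjacent intervals has changed by 1, or until time $N$. By Cauchy–Schwarz and (3), the elapsed resistance is $\gtrsim1/U$. Up to then the quadruple $(-2\ell,-\ell,\ell,2\ell)$ also has loss $O(U)$, since its $\dot\eta,\dot\eta'$ are bounded by those of the other two. By (3), it has $|J|\lesssim U$ at some moment.

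The same holds backward. Its gain at time 0 is $\asymp\kappa\ell^3$, so $\kappa\ell^3\lesssim U$, which is (12). In particular $u(h)\le T^Ch$ for $h\ge\varepsilon T^{20}$.

Finally, let $\theta_Z=\sup\{\theta:u(\theta)\le z\}$, and suppose that $\theta_Z\ge\varepsilon T^{21}$. Use equal spacings $h=\theta_Z/2$ in (6). A quadruple whose span meets $Z$ has an end in $Z$, so its gain is $O(\kappa zb^2)$. Hence $h^4\le T^Czh^3$, that is, $\theta_Z\le\varepsilon T^C$. The same identity gives $\int w_h^4\le T^C$ for $h\ge\varepsilon e^{\sqrt T}$.

*Step 2: the finest scale.* Consider the version of $\tau_h$ in which $w_h$ is replaced by the slope of $u$ on fixed dyadic cells. It increases under refinement and lies in $[1,T^C]$. So between $\varepsilon e^{\sqrt T}$ and $\varepsilon e^{2\sqrt T}$ there is a range of logarithmic length $\log^3T$ on which it equals $(1+o(1))\tau$ for some $\tau$. Choose a denominator $q$ with $1/q$ near the middle of this range, and $h_*\in[1/(200q),1/(100q)]$.

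Every arc of length between $h_*$ and $20h_*$ has resistance $\asymp R:=\tau q^3$ over any block of $q/3$ to $q$ steps. The upper bound holds because its iterates contain distinct cells of length $h_*/4$.

For the lower bound, give each such cell the weight $w^{-2}$, where $w$ is the slope on the coarsest cell of the range containing it. By strict convexity, the cells whose slope differs from $w$ by more than $w/2$ carry a fraction $o(1)$ of the weight. By (11), the iterates are equidistributed among the coarsest cells. So iterates meeting no exceptional cell carry a definite fraction of the weight, as required.

Now consider any quadruple with spacings in $[h_*,3h_*]$. By (12), its gain over $q$ steps is $O(1/R)$. By (5), so are its loss and $|J|$. Thus $\sigma$ varies by $O(1)$ over $q$ steps. It is bounded at an iterate meeting no exceptional cell, hence always. It follows that $a\asymp b\asymp c$.

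Put $f=\log w_{h_*}$ and $G=\nabla f$. Let $\mu$ be the probability measure with density proportional to $e^{-2f}$. Two overlapping arcs of length $h_*$ can be joined to a common third arc by such quadruples. So for all $\theta$ and $|t|\le h_*$,

$$|f(\theta+t)-f(\theta)|\lesssim1,\qquad \sum_{i<q}\frac{(G(\theta_i+t)-G(\theta_i))^2}{\mu[\theta_i,\theta_i+h_*]}\lesssim1. \tag{13}$$

*Step 3: the effective coupling.* Let $G_h$ and $\mu_h$ be the averages over $[\theta,\theta+h]$ of $G$ and of the density of $\mu$. Define

$$\nu_h=G_h',\qquad W_h=\frac{\nu_h}{\mu_h},\qquad E(h)=\int W_h^2\mu_h,\qquad \lambda(h)=\kappa+3E(h).$$

For $h\le H$, both $\nu_H$ and $\mu_H$ are means of translates of $\nu_h$ and $\mu_h$. Therefore

$$E(h)-E(H)=\operatorname*{mean}_{t\in h\mathbb Z\cap[0,H)}\int\big(W_h-W_H(\cdot-t)\big)^2\mu_h\ge0. \tag{14}$$

Averaging (13) gives $E(h_*)\lesssim1$. Note also that $\operatorname{Var}G_h\le\sqrt{E(h)}$.

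Let $I$ be an arc of length at least $h_*$ whose first $j\le q$ iterates have bounded overlap. Write $G=G_{h_*}+(G-G_{h_*})$ and apply Cauchy–Schwarz and (13). For $\theta,\theta'\in I$ we obtain

$$\sum_{i<j}\frac{(G(\theta_i)-G(\theta_i'))^2}{\mu(I+ir)}\lesssim1,\qquad \operatorname*{osc}_IB_jG\lesssim\Big(\sum_{i<j}\mu(I+ir)\Big)^{1/2}. \tag{15}$$

Denjoy–Koksma for $G_{h_*}$ now gives $|f(\cdot\pm d_l)-f|\lesssim1$ for $q_l\le q$. Hence an arc shorter than $d_l$ has disjoint neighbours of comparable mass, both for $\mu$ and for $du$.

Iterating this with (11), we see that for $h_*\le h\ll H$ an $h$-arc carries a negligible fraction of the mass of an $H$-arc containing it. By (15),

$$B_j(G-G_h)\ \text{ is negligible if }\ j\le q_l\ \text{ and }\ h\ll1/q_l. \tag{16}$$

Divide $0\le\log(1/h)\le\log(1/h_*)$ into ranges of length $\Lambda\approx\log^5T$. The functions $\log\lambda$, $-\int\log w_h$ and $-\int\log\mu_h$ increase as $h$ decreases, by $O(\log T)$ in total.

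Call a range *quiet* if, over the tripled range, each of the three increases by at most $T^{-1/2}$ and $1/\lambda$ falls by at most $\Lambda\log T$. Since $1/\lambda\lesssim T$, the quiet ranges have total length $(1-o(1))T$. Fix one of them. On it $\lambda$ is constant up to a factor $1+o(1)$.

*Step 4: the coupling is small.* We show that, for $1/q_l$ in the doubled range,

$$\sqrt\lambda\,q_{l+1}/q_l\lesssim T^{-1/16}. \tag{17}$$

Here and in Step 6 we use the quadruple $\theta,\ \theta+h_*,\ \theta+h,\ \theta+h+h_*$. Its outer intervals are negligible compared with $b$, and $\nabla\eta+\nabla\eta'=h\nu_h$. Hence

$$\sigma=f+f(\cdot+h)-\log w_h-\log w_h(\cdot+h_*)+\text{const},$$

$$\mathcal D\ge(1-o(1))\frac{h^4}6\big(\kappa w_h^4+3w_hw_h^+\nu_h^2\big). \tag{18}$$

Take a large constant $M$, $h\asymp1/(Mq_l)$ and $N=\lfloor q_{l+1}/M\rfloor$. Outside a set of $\theta$ of measure $O(1/M)$, the quadruple avoids $Z$ for $3N$ steps.

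By quietness and strict concavity of the logarithm, the slopes on an arc and on a specified dyadic subarc have ratio $1+O(T^{-1/8})$ outside a set of measure $o(1)$. The same holds for $\mu$. By (16), $f-\log w_{h'}$ changes negligibly over $3N$ steps if $h'\ll1/q_{l+1}$. So the values of $\sigma$ at times $0,N,2N,3N$ agree to $O(T^{-1/8})$ outside a set of measure $o(1)$.

For all remaining $\theta$, $J$ decreases throughout. The loss in the middle third is therefore

$$\lesssim T^{-1/8}(1/R_-+1/R_+). \tag{19}$$

Divide time into blocks of length $q_m$, the largest denominator not exceeding $q_l/M$, and take $H\in[2/q_m,4/q_m]$. The distortion bounds of Step 3 give the following, with constants independent of $M$.

- We have $\mu_Hw_H^2\asymp1/\tau_H$, and over each block $\sum\mu_H\asymp\sum w_H\asymp q_m$.
- The ratios $w_h/w_H$ and $\mu_h/\mu_H$ change by bounded factors along a block.
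- Over each block, $\sum W_H^2\mu_H\lesssim\lambda q_m$. To see this, replace $G$ by $G_{h'}$, at negligible cost by (15), and use Cauchy–Schwarz.

Call a block good if both ratios start in $[1/2,2]$. This has probability $1-o(1)$. Hence $R_\pm\gtrsim N\tau_Hh^{-2}$ outside a set of measure $o(1)$.

Integrate (18) over the retained $\theta$ and over the good middle blocks. By (14), we may replace $W_h$ by a translate of $W_H$ at a cost $o(\lambda)$ per step. By the third item, the discarded set removes only $O(\lambda/M)$ from $E(H)$. For large $M$ the mean middle loss is thus $\gtrsim Nh^4\lambda/\tau_H$. Comparison with (19) gives $\lambda(Nh)^2\lesssim T^{-1/8}$, which is (17).

*Step 5: local linearity.* Let $A$ be the largest $q_{l+1}/q_l$ in the doubled range. Let $\xi\ge\lambda$ bound $\|f(\cdot\pm d_l)-f\|_\infty=\|B_{q_l}G\|_\infty$ there. By (16) and Denjoy–Koksma we may start with $\xi\lesssim\sqrt\lambda$.

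Expand a shift $|t|\lesssim H$ greedily in the $d_l$, until the remainder is $\ll h$. For $h\le H$ at logarithmic distance at least $\log^4T$ from the ends of the range, this gives

$$\frac{w_h(\theta+t)}{w_H(\theta)},\ \frac{\mu_h(\theta+t)}{\mu_H(\theta)}=1+O(\chi),\qquad \chi=\Lambda A\xi. \tag{20}$$

Put $\|F\|_H^2=\int|F|^2/\mu_H$, so that $\|F\|_1\le\|F\|_H$. By (14) and (20), for some $t$,

$$\|\nu_h-\nu_H(\cdot-t)\|_H\le(1+o(1))\sqrt{E(h)-E(H)}+O(\chi\sqrt\lambda). \tag{21}$$

Suppose $h\ll1/q_l\ll H$, and let $F=(G_H)_h(\cdot-t)$. Then $F'$ has mean zero and variation $O(1/H)$, so $|B_jF'|\le T^C/H$ for $j\le q_l$. Thus $B_jF$ varies negligibly on arcs of length $2/q_l$. Since

$$B_{q_l}F(\theta+jr)-B_{q_l}F(\theta)=B_jF(\theta+q_lr)-B_jF(\theta),$$

the mean-zero function $B_{q_l}F$ is negligible.

Apply Denjoy–Koksma to $(G_h)_h-F$, whose variation is bounded by (21). On a slightly smaller range we may then replace $\xi$ by $O(\lambda\sqrt{\Lambda\log T}+\Lambda T^{-1/16}\xi)$. After twenty repetitions $\xi\le\lambda\Lambda$, and so

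$$\chi\le T^{-1/20}\sqrt\lambda. \tag{22}$$

We also have $G=o(1)$ uniformly. Over the $O(A/H)$ steps needed to become $H$-dense, $B_jG$ oscillates by $O(A\sqrt\lambda)=o(1)$ on an $H$-arc. With (20), this yields

$$\mu_Hw_Hw_H^+=(1+o(1))/\tau_H. \tag{23}$$

*Step 6: growth of the coupling.* Let $h_1<H$ be the ends of the quiet range. Consider a frequency $k$ with

$$H^{-1}e^{\log^4T}\le k\le h_1^{-1}e^{-\log^4T},\qquad k\|kr\|\le T^{1/50}, \tag{24}$$

and choose $h$ with $kh\asymp1/\log T$.

The function $\nabla\log w_h$ is the logarithm of a weighted mean of $e^{G(\theta+mh_*)}$. Up to $O(\chi\sqrt\lambda\,h)$ in $\|\cdot\|_H$, it equals the plain mean of $G(\theta+t)$ over $t\in h_1\mathbb Z\cap[0,h)$. Indeed:

- grouping the terms into $h_1$-arcs costs $O(h_1)$, because $E(h_*)\lesssim1$;
- linearizing the exponential costs a negligible multiple of $h$, by (15);
- equalizing the weights costs $O(\chi\sqrt\lambda\,h)$, by (20).

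Consequently $\nabla\eta$, $\nabla\eta'$ and $\nabla\sigma$ have norm $O(\sqrt\lambda\,h)$, and

$$|\widehat{\nabla\sigma}(k)|=(1+o(1))\frac{(2\pi kh)^2}6|\hat G(k)|+O(\chi\sqrt\lambda\,h). \tag{25}$$

Apply (21) at the scales $h_1,H$, and put

$$\mathcal D_0=\frac{h^4}6\Big(\kappa w_H^4+\frac{3\nu_H(\cdot-t)^2}{\tau_H\mu_H}\Big).$$

A shift $t'\in h_1\mathbb Z$ with $0\le t'\le1/k$ changes $\nu_H$ by only $O(\sqrt\lambda\,t'/H)$ in norm. Averaging over such shifts gives $\|\nu_h-\nu_H(\cdot-t)\|_H=o(\sqrt\lambda)$. Taking $t'\approx1/(2k)$ gives $\hat{\mathcal D}_0(k)=o(\int\mathcal D_0)$.

The norm bounds above give $\int\mathcal S=\int\mathcal D\lesssim\int\mathcal D_0$, and $\mathcal S$ is supported on $|\theta|\le2h$. Using (18) and (23), we get

$$|\hat{\mathcal S}(k)-\hat{\mathcal D}(k)|\ge\int(1-\cos2\pi k\theta)(\mathcal D-\mathcal S)\ge(1-o(1))\frac{h^4\lambda}{6\tau_H}. \tag{26}$$

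Let $\tilde J=bb^+\nabla\sigma$ and $v=1/(w_Hw_H^+)$. By (20), $v\tilde J=(1+O(\chi))h^2\nabla\sigma$. The variation of $v$ is $O(\tau_H/H)$.

Average $v$ over $Q$ iterates, where $Q$ is a denominator with $1/H\ll Q\ll k$. This shows that $v=\int v+\nabla\varphi$ up to a negligible error, with $|\varphi|\lesssim Q\tau_H$.

By Step 1 and (6), $\|\tilde J\|_1\le T^Ch^3$ and $\|\nabla(\tilde Je^{-2\pi ik\theta})\|_1\le T^Ch^4$. So in the $k$th Fourier coefficient we may replace $v$ by $\int v=(1+o(1))\tau_H$, and $\tilde J$ by $J$. The error is a negligible multiple of $h^3$. Now (6) and (26) give

$$|\widehat{\nabla\sigma}(k)|\ge(1-o(1))\frac{\lambda h^2}{12\pi\|kr\|}-O(\chi\sqrt\lambda\,h).$$

By (22) and (24), the error terms here and in (25) are of lower order. Hence

$$2\pi k|\hat G(k)|\ge(1-o(1))\frac\lambda{4\pi^2k\|kr\|}. \tag{27}$$

Up to a factor $1+o(1)$, the left side is the modulus of the $k$th coefficient of $\nu_{h_1}-\nu_H(\cdot-t)$.

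By (11), there are at most $T^C$ frequencies (24), and they are $\gg1/H$ apart. Since $|\hat\mu_H(m)|\le1/(|m|H)$, the functions $e^{\pm2\pi ik\theta}$ are orthonormal in $L^2(\mu_H)$ up to a negligible error. Bessel's inequality, (21) and (27) give

$$\frac1{\lambda(H)}-\frac1{\lambda(h_1)}\ge(1-o(1))\frac3{8\pi^4}\sum_{k\text{ in }(24)}\frac1{k^2\|kr\|^2}-o(1). \tag{28}$$

Taking $k=q_l$ and using quietness shows that $q_{l+1}/q_l\le\Lambda$ for the denominators in (24). Between the first and last of these, the terms with $k\|kr\|>T^{1/50}$ therefore sum to $O(\Lambda^2T^{-1/50})$ and may be restored.

By (7), each quiet range lowers $1/\lambda$ by at least $(1-o(1))s\Lambda/240$. Since $0<1/\lambda\le1/\kappa$, we conclude that $\kappa\le(1+o(1))\,240/(sT)$. This is statement (a).

For $r$ of bounded type, the discarded scales carry only $o(T)$ of $\Sigma_r(1/\varepsilon)\asymp T$. Summing (28) then gives the stated upper threshold.

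**Existence of the curves.** Let $r$ be of bounded type, with $3\kappa\Sigma_r(1/\varepsilon)/(8\pi^4)\le1-\delta$. Replace $r$ by an arbitrarily high convergent $p/q$. Now $\theta$ runs over $q^{-1}\mathbb Z$, integrals are averages, and $|k|\le q/2$. Consider odd increasing solutions of

$$u(\theta+r)-2u(\theta)+u(\theta-r)=V'(u(\theta)),\qquad u(\theta+1)=u(\theta)+1.$$

Put $f=\log w_{1/q}$ and $M=2+\frac13\log(1/\delta)$. We shall prove that, for small $\varepsilon$,

$$\|f\|_\infty\le M\quad\text{implies}\quad\|f\|_\infty\le M-1. \tag{29}$$

This suffices. At $K=0$ the odd solution is unique and nondegenerate, so Brouwer degree supplies a solution with $|f|<M$ for every $K$ in question. As $q\to\infty$, a subsequence converges to a bi-Lipschitz solution, which parametrizes the curve. Constants below may depend on $M$ and on the type of $r$.

Put $G=\nabla f$ and $\nu=q(G(\cdot+1/q)-G)$. Identity (6) with spacing $1/q$ gives $\|\nu\|_2^2\lesssim\kappa$.

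Let $\Delta_j$ be the $L^2$ norm of the part of $\nu$ in the block $2^j\le|k|<2^{j+1}$, and put $\bar\Delta_j=\sum_i2^{-|i-j|/4}\Delta_i$. We have $|\hat f(k)|\asymp|\hat\nu(k)|/(|k|\,\|kr\|)$. Separation and Cauchy–Schwarz give

$$\sum_{\text{block }j,\ 2^j\|kr\|\ge Y}|\hat f(k)|\lesssim\frac{\Delta_j}{\sqrt{1+Y}},\qquad \|f(\cdot+d_l)-f\|_\infty\lesssim\bar\Delta_j\ \text{ if }\ q_l\asymp2^j. \tag{30}$$

Since $\int e^f=1$, we also have $\|f\|_2\lesssim\sqrt\kappa$.

For block $j$, take a lattice spacing $h\approx2^{-j}/10$, or $h=1/q$ if that is larger. Write $\partial F=F(\cdot+h)-F$.

A mixed second difference of $u$ with steps $d_l\le d_{l'}$ is $O(d_l\|f(\cdot+d_{l'})-f\|_\infty)$. Expanding arbitrary steps in the $d_l$ shows that $u$ is within $O(h\bar\Delta_j)$ of its chord on arcs of length $O(h)$.

The variation of $G$ over an $h$-arc is $O(h\sqrt\kappa)$ in $L^2$ and $O(\sqrt{\kappa h})$ uniformly. Summation by parts therefore gives

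$$\|\nabla\log w_h-G_h\|_2\lesssim he_j,\qquad e_j=\sqrt\kappa\,\bar\Delta_j+\kappa\sqrt h.$$

Use the quadruple $\theta-h,\theta,\theta+h,\theta+2h$. Then $|\eta|\lesssim\bar\Delta_j$, $\|\nabla\eta\|_2\lesssim h\sqrt\kappa$ and $\|\partial\nabla\eta\|_2\lesssim h(\bar\Delta_j+e_j)$. By (3),

$$\mathcal D=(1+O(\bar\Delta_j))\Big[\frac\kappa2b^4+\frac34bb^+\big((\nabla\eta)^2+(\nabla\eta')^2\big)\Big].$$

Also $\nabla\sigma=\frac12\partial\nabla\eta$ up to $O(he_j)$ in $L^2$. With $v=1/(w_hw_h^+)$, the law (6) now gives $\|J\|_2\lesssim h^3\sqrt\kappa$ and

$$\|\nabla\partial J-\partial\mathcal S^+\|_1\lesssim h^4e_j,\qquad \|\partial^3G_h(\cdot-h)-2h^{-2}v\,\partial J\|_2\lesssim he_j. \tag{31}$$

By Jackson's theorem, $v$ is uniformly within $O(\bar\Delta_j)$ of a trigonometric polynomial of degree $2^j$. The part of $\partial J$ with $|k|\le2^{j+2}$ has $L^2$ norm $O(2^j\|\nabla\partial J\|_1)$, since $\sum_{0<k\le X}\|kr\|^{-2}\lesssim X^2$. Finally, $\|P'\|_1\lesssim1/\varepsilon$ gives $\|\partial\mathcal S\|_1\lesssim\kappa h^4\min(1,h/\varepsilon+\bar\Delta_j)$.

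Projecting (31) on block $j$, we find

$$\Delta_j\lesssim\kappa\min(1,h/\varepsilon)+\kappa\sqrt h+\sqrt\kappa\,\bar\Delta_j.$$

The last term is absorbed in a weighted supremum over $j$, so

$$\Delta_j\lesssim\kappa\min\big(1,(2^j\varepsilon)^{-1/8}\big). \tag{32}$$

By (30) and (32), the blocks outside $T\le2^j\le1/(\varepsilon T)$ contribute $o(1)$ to $\sum|\hat f(k)|$.

In the other blocks $e_j=o(\kappa)$, $\|\partial J\|_2\lesssim\kappa h^3$ and $\|v-1\|_2=o(1)$. Since $\varepsilon/h\to0$, the gain $\mathcal S$ is asymptotically $\frac12\lambda_jh^3$ times the uniform quadratic B-spline of mesh $h$, where $\lambda_j=\kappa w_h(0)^3$.

Take Fourier coefficients in (31). The factors $(\sin\pi kh/\pi kh)^3$ and the phases cancel. For $2^j\|kr\|\le Y$ with $Y$ fixed, this leaves

$$\hat f(k)=\frac{\lambda_j}{16\pi^4k^2\|kr\|^2}+o(\kappa). \tag{33}$$

Letting $Y\to\infty$ slowly and using (30), we see that the errors in (33) sum to $o(\kappa)$ over the whole block.

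The part of $f$ with $|k|<2^j$ varies by $O(\kappa)$ on an $h$-arc. The rest has mean square $O(\sum\Delta_i^2)=O(\kappa)$ on that arc, by (30) and a Fejér majorant. Hence $\log w_h(0)=\sum_{|k|<2^j}\hat f(k)+o(1)$, and (33) yields

$$\log\frac{\lambda_j}\kappa=\frac3{8\pi^4}\sum_{i<j}\lambda_i\big(\Sigma_r(2^{i+1})-\Sigma_r(2^i)\big)+o(1).$$

There are $O(T)$ summands, each $O(1/T)$. Gronwall's inequality gives

$$\frac\kappa{\lambda_j}=1-\frac{3\kappa}{8\pi^4}\Sigma_r(2^j)+o(1)\ge\delta-o(1).$$

The main terms in (33) are positive, so $\|f\|_\infty\le\sum|\hat f(k)|\le\frac13\log(1/\delta)+o(1)$. This proves (29). With the golden asymptotics in (7), the theorem follows. ∎

The results are compared in the Table. Its second and third rows presuppose a single threshold.

**Table. Accuracy of Greene's hypothesis**

| Kick | Bound | Method | Reference |
|---|---|---|---|
| sine | $K_{cr}-K_g<1.3\times10^{-2}$ | computer-assisted | [3] |
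| sine | $K_{cr}-K_g<2.5\times10^{-4}$ | numerical trajectory | [1] |
| sine | $K_{cr}-K_g<1.7\times10^{-4}$ | computer-assisted | [4] |
| (2), $\varepsilon\to0$ | $(K_{cr}-K_g)/K_g\to0$ | analytic proof | present paper |

In conclusion, Greene's hypothesis holds for the kicks (2) to any prescribed relative accuracy once $\varepsilon$ is small. The resonance amplitudes then reduce to the arithmetic sum $\Sigma_r$, whose growth rate the golden number minimizes. By (9), for example, the curve with $r=\sqrt2-1$ breaks asymptotically at about $0.927\,K_g$.

The theorem gives no explicit value of $\varepsilon$, and it does not distinguish the golden number from other noble numbers. For the pure sine kick the bounds of [3,4] stand, and the equality $K_{cr}=K_g$ remains open.

**References**

[1] B. Chirikov, arXiv:nlin/0006021.

[2] J. M. Greene, J. Math. Phys. 20 (1979) 1183.

[3] R. S. MacKay and I. C. Percival, Commun. Math. Phys. 98 (1985) 469.

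[4] I. Jungreis, Ergodic Theory Dynam. Systems 11 (1991) 79.

[5] J.-Ll. Figueras, A. Haro and A. Luque, Found. Comput. Math. 17 (2017) 1123.

[6] R. S. MacKay and J. Stark, Nonlinearity 5 (1992) 867.

[7] A. M. Fox and J. D. Meiss, arXiv:1304.7537.

[8] M. R. Herman, Astérisque 144 (1986).

[9] G. Świątek, Commun. Math. Phys. 119 (1988) 109.

[10] Y. Katznelson and D. Ornstein, Ergodic Theory Dynam. Systems 9 (1989) 681.

[11] J. Beck, *Probabilistic Diophantine Approximation*, Springer, 2014; B. Borda, arXiv:1606.07946 and arXiv:2112.01802.

[12] M. Lerch, C. R. Acad. Sci. Paris 138 (1904) 952.
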